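\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Minimizing $p$-harmonic maps into spheres]{Regularity and singularities of minimizing $p$-harmonic maps into spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study minimizing $p$-harmonic maps into round spheres through a linearized operator $\mathcal{L}$ attached to their tangent maps. Using a Bochner formula, a Kato type inequality and a weighted Poincar\'e inequality for $\mathcal{L}$, we prove that every minimizing $p$-harmonic map from $B^n$ to $S^n$ is regular if $p\ge\max\{2,n-4+\frac4n\}$. This answers a question of Mazowiecka and Mi\'skiewicz in all dimensions, and gives the optimal size of the singular set for a range of targets. For $n=3$ we obtain regularity for all $p\ge\frac87$. Moreover, for large $n$ we construct singular minimizers from $B^n$ to $S^n$ at exponents for which the equator map is unstable. In particular, the equator map, which determines the critical dimension for $p=2$, does not determine it for large $p$.
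\end{abstract}

\maketitle

\section{Introduction}

A basic problem in the theory of $p$-harmonic maps is to find the dimensions in which an energy minimizer into a given target can be singular.

Let $B^n$ be the unit ball of $\R^n$, let $S^k$ be the unit sphere of $\R^{k+1}$, and let $p>1$. A map $u\in W^{1,p}(B^n,S^k)$ is called a \textit{minimizing $p$-harmonic map} if its $p$-energy $E_p(u)=\int_{B^n}|\nabla u|^p\,dx$ is least among the maps in $W^{1,p}(B^n,S^k)$ with the same trace. Such a map is \textit{weakly $p$-harmonic}, that is, it is a weak solution of
\begin{equation}\label{pl}
\dv\left(|\nabla u|^{p-2}\nabla u\right)+|\nabla u|^pu=0.
\end{equation}
R. Hardt and F.H. Lin \cite{HL} proved that $u$ is locally $C^{1,\alpha}$ outside a relatively closed set $\sing u$, which has codimension at least $\lfloor p\rfloor+1$ and is empty if $p\ge n$. We call $u$ \textit{regular} if $\sing u$ is empty.

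There are two classical singular examples. The map $x/|x|:B^{k+1}\to S^k$ is minimizing for $1<p\le k$ (see \cite{CG}, \cite{H2}). For $2\le p<n\le k$, the \textit{equator map} $(x/|x|,0):B^n\to S^k$ is minimizing if
\begin{equation}\label{eq}
n-p\ge2\sqrt{n-1},\quad\text{or equivalently}\quad n\ge p+2+2\sqrt p,
\end{equation}
and it is unstable otherwise. This is due to W. J\"ager and H. Kaul \cite{JK} for $p=2$, and to M.C. Hong \cite{H1} in general.

When $p=2$, these examples give the exact answer. After the work of R. Schoen and K. Uhlenbeck \cite{SU}, T. Okayasu \cite{O}, and F.H. Lin and C.Y. Wang \cite{LW}, the last cases were recently settled by X. Li \cite{Li}: the optimal codimension of $\sing u$ is $\min\{k+1,7\}$ for $k\ge3$.

For $p\neq2$, much less is known. Y.L. Xin and Y.H. Yang \cite{XY} and N. Nakauchi \cite{N} improved the Hardt--Lin bound for $k\ge p+2$, and obtained regularity up to a dimension which never exceeds $\lfloor p\rfloor+4$. In \cite[Section 1]{MM}, K. Mazowiecka and M. Mi\'skiewicz pointed out the following open question:
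\begin{quote}
\textit{Are minimizing $p$-harmonic maps from $B^n$ to $S^n$ regular for $p\in[n-1,n)$?}
\end{quote}
They proved this for $p>n-\varepsilon(n)$, with some $\varepsilon(n)>0$. The case $n=3$ arises in Cosserat elasticity, and was studied by A. Gastel \cite{G} and in \cite{MM}, \cite{GMM}. In \cite{MMT}, K. Mazowiecka, M. Mi\'skiewicz and P. Tokarczuk settled that case, and in fact reached all $p\ge\frac{7-\sqrt{17}}2\approx1.438$. To our knowledge the question has remained open for every $n\ge4$.

The difficulty is that the instability coming from the conformal vector fields of $S^k$ has size $k-p$, which is small here. We deal with it by the method of S.C. Chang, J.T. Chen and S.W. Wei \cite{CCW}. They proved Liouville theorems for $p$-harmonic functions by combining a Bochner formula for a linearization of the $p$-Laplacian (cf. \cite{KN}, \cite{U}) with a refined Kato inequality, and then inserting a power of the regularized gradient into a weighted Poincar\'e inequality. For a $p$-harmonic map $u:S^{n-1}\to(S^k,g)$ with $f=|du|$, the corresponding operator is
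\begin{equation}\label{L}
\mathcal{L}(\psi)=\dv\left(f^{p-2}A(\nabla\psi)\right),\qquad A=\mathrm{id}+(p-2)\frac{u^*g}{f^2}.
\end{equation}
If $u$ comes from a minimizing tangent map, stability supplies a weighted Poincar\'e inequality for $\mathcal{L}$. We prove a Kato type inequality in which $\nabla f$ is measured by the same tensor $A$. It is strong enough to permit very small powers of $f$ as test functions, and this makes up for the smallness of $k-p$. Variable powers of $f$ and mixed Kato inequalities were used for maps from $S^2$ to $S^3$ in \cite{MM}, \cite{GMM}, \cite{MMT}, which are the works closest to our first two theorems.

\begin{theorem}\label{T1}
Let $2\le p<k$, and let $d=d(k,p)$ be the largest integer $d\le k$ such that
\begin{equation}\label{d}
\frac{(d-p)_+^2}{4(d-1)}\le\frac{k-p}{k}.
\end{equation}
Let $u:B^n\to S^k$ be a minimizing $p$-harmonic map. Then $u$ is regular if $n\le d$, the set $\sing u$ is discrete if $n=d+1$, and $\dim_{\mathcal H}\sing u\le n-d-1$ if $n>d+1$.
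\end{theorem}

Since $\frac{k-p}k\ge\frac{n-p}n$ for $k\ge n$, the question above has a positive answer.

\begin{corollary}\label{C1}
Let $k\ge n\ge3$ and $p\ge\max\{2,n-4+\frac4n\}$. Then every minimizing $p$-harmonic map from $B^n$ to $S^k$ is regular. In particular, this holds for $p\in[n-1,n)$.
\end{corollary}

Theorem \ref{T1} is optimal in two ranges. If $p\ge k-4+\frac4k$, then $d=k$, and the bound is attained by $x/|x|$ and its cylindrical extensions. If $k$ is large in terms of $p$, then $d+1$ is the least dimension satisfying (\ref{eq}), and the bound is attained in the same way by the equator map. For $p=2$ the theorem gives the bounds of \cite{O}, \cite{LW}; it does not contain the improvement of \cite{Li} for $6\le k\le9$.

In dimension three, a second Kato type inequality lowers the exponent of \cite{MMT}.

\begin{theorem}\label{T2}
Every minimizing $p$-harmonic map from $B^3$ to $S^3$ is regular if $p\ge\frac87$.
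\end{theorem}

These results and \cite{Li} suggest that minimizers from $B^n$ to $S^k$, $k\ge n$, are regular whenever the equator map is unstable. This turns out to be false.

\begin{theorem}\label{T3}
For every integer $N\ge0$ there exist $\delta>0$ and $n_0$ with the following property. If $n\ge n_0$ and
\begin{equation}\label{range}
(2-\delta)\sqrt n\le n-p\le2\sqrt n,
\end{equation}
then there is a $0$-homogeneous minimizing $p$-harmonic map from $B^n$ to $S^{n+N}$ whose singular set is $\{0\}$.
\end{theorem}

Thus singularities occur, with no topological obstruction, in dimensions lying below the threshold (\ref{eq}) by a fixed multiple of $\sqrt p$. We do not determine the exact threshold for maps from $B^n$ to $S^n$: for large $n$, the range $4-\frac4n<n-p<(2-\delta)\sqrt n$ is left open. So is the range $1<p<\frac87$ for $n=3$.

The rest of the paper is arranged in five sections. In section 2, we recall the reduction to tangent maps and derive the weighted Poincar\'e inequality. In section 3, we prove the Bochner formula for $\mathcal{L}$ and two Kato type inequalities. In section 4, we deduce Theorems \ref{T1} and \ref{T2}. In section 5, we give a criterion for a homogeneous map to be minimizing, and prove Theorem \ref{T3} by applying it to a join of two eigenmaps. The ordinary differential equation of this join is solved in the Appendix.

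\section{Tangent maps}

A \textit{minimizing tangent map} is a $0$-homogeneous map $\bar u:\R^n\to S^k$ which minimizes the $p$-energy on $B^n$. We use the following dimension reduction theorem.

\begin{theorem}[{\cite[Theorem 4.5]{HL}}]\label{HL}
Suppose that every minimizing tangent map from $\R^i$ to $S^k$ is constant for $i\le\ell$. Then the singular set of a minimizing $p$-harmonic map from $B^n$ to $S^k$ is empty if $n\le\ell$, discrete if $n=\ell+1$, and of Hausdorff dimension at most $n-\ell-1$ if $n>\ell+1$. The hypothesis always holds for $\ell=\lfloor p\rfloor$.
\end{theorem}

Let $n>p$ and $m=n-1$. We call $u:S^m\to S^k$ a \textit{regular link} if $u\in C^{1,\alpha}$ and $\bar u(x)=u(x/|x|)$ is a minimizing tangent map. If the hypothesis of Theorem \ref{HL} holds for $\ell=n-1$, then a minimizing tangent map on $\R^n$ has a discrete and dilation invariant singular set, so it comes from a regular link. By induction on $n$, it is therefore enough to show that regular links are constant.

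A regular link solves (\ref{pl}) on $S^m$. We write
\[
f=|du|,\qquad U=\{f>0\},\qquad h=\frac{(n-p)^2}4,\qquad |X|_A^2=\langle A(X),X\rangle .
\]
On the open set $U$ the system is nondegenerate, so $u$ is smooth there, and $A$ is positive definite. All our test functions will have compact support in $U$.

The next lemma is the usual stability computation (cf. \cite{SU}, \cite{XY}, \cite{N}), written in terms of $A$.

\begin{lemma}\label{St}
Let $u$ be a regular link. If $V:S^m\to\R^{k+1}$ is Lipschitz, has compact support in $U$, and satisfies $V\cdot u=0$, then
\begin{equation}\label{st}
\int f^{p-2}\left(|dV|^2+(p-2)\frac{\langle du,dV\rangle^2}{f^2}-(f^2-h)|V|^2\right)\ge0.
\end{equation}
If $p\ge2$, then every Lipschitz function $\varphi$ with compact support in $U$ satisfies the weighted Poincar\'e inequality
\begin{equation}\label{WP}
\int f^{p-2}\left(\frac{k-p}{k}f^2-h\right)\varphi^2\le\int f^{p-2}|\nabla\varphi|_A^2 .
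\end{equation}
\end{lemma}

\begin{proof}
Let $Q(V)$ denote the integral in (\ref{st}) with $h$ replaced by $0$. For $\chi\in C_0^\infty(0,1)$ put $X(x)=\chi(|x|)V(x/|x|)$. The second derivative of $\frac1pE_p\big(\frac{\bar u+\varepsilon X}{|\bar u+\varepsilon X|}\big)$ at $\varepsilon=0$ is nonnegative, and in polar coordinates it equals
\[
\int_0^1r^{m-p+2}(\chi')^2dr\int f^{p-2}|V|^2+Q(V)\int_0^1r^{m-p}\chi^2dr .
\]
The infimum of the quotient of the two radial integrals is the Hardy constant $h$. This gives (\ref{st}).

Let $\{\mathbf e_\alpha\}$ be the standard basis of $\R^{k+1}$, and take $V_\alpha=\varphi(\mathbf e_\alpha-u^\alpha u)$. Since $u\cdot du=0$, we have
\[
\sum_\alpha|V_\alpha|^2=k\varphi^2,\qquad \sum_\alpha|dV_\alpha|^2=k|\nabla\varphi|^2+2f^2\varphi^2,
\]
\[
\sum_\alpha\langle du,dV_\alpha\rangle^2=|du(\nabla\varphi)|^2+f^4\varphi^2 .
\]
Summing (\ref{st}) over $\alpha$, we find
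\[
\int f^{p-2}\left((k-p)f^2-kh\right)\varphi^2\le\int f^{p-2}\left(k|\nabla\varphi|^2+(p-2)\frac{|du(\nabla\varphi)|^2}{f^2}\right).
\]
For $p\ge2$ the last bracket is at most $k|\nabla\varphi|_A^2$.
\end{proof}

\section{Bochner's formula and Kato type inequalities}

In this section $u:S^m\to S^k$ is a regular link with $2\le m\le k$, and $\nabla du$ is its covariant Hessian, with values in $u^*TS^k$. On $U$, the equation (\ref{pl}) reads
\begin{equation}\label{tr}
\tr\nabla du=-(p-2)f^{-1}du(\nabla f).
\end{equation}
Fix a smooth nondecreasing function $\eta$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$, and put $\eta_\varepsilon=\eta(f/\varepsilon)$. Then $\eta_\varepsilon$ has compact support in $U$, and increases to $1$ on $U$ as $\varepsilon\downarrow0$.

\begin{lemma}[Bochner's formula]\label{Bo}
For $p>1$, we have on $U$
\begin{equation}\label{b}
\tfrac12\mathcal{L}(f^2)=f^{p-2}\left(|\nabla du|^2+(p-2)|\nabla f|^2+(m-1)f^2-f^4+|u^*g|^2\right).
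\end{equation}
Consequently, for every $\beta>0$,
\begin{equation}\label{bi}
\begin{split}
&\int\eta_\varepsilon f^{p+2\beta-4}\left(|\nabla du|^2+(p-2)|\nabla f|^2+(2\beta-2)|\nabla f|_A^2\right)\\
&\qquad\le\int\eta_\varepsilon f^{p+2\beta-4}\left(f^4-|u^*g|^2-(m-1)f^2\right).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
For a smooth map between unit spheres, the formula of Eells and Sampson \cite{ES} is
\[
\tfrac12\Delta f^2=|\nabla du|^2+\langle\nabla\tr\nabla du,du\rangle+(m-1)f^2-f^4+|u^*g|^2 .
\]
Multiply it by $f^{p-2}$. The left side becomes $\dv(f^{p-1}\nabla f)-(p-2)f^{p-2}|\nabla f|^2$. The covariant divergence of $f^{p-2}du$ vanishes, so (\ref{tr}) gives
\[
f^{p-2}\langle\nabla\tr\nabla du,du\rangle=-(p-2)\dv\left(f^{p-3}u^*g(\nabla f)\right).
\]
This proves (\ref{b}). To obtain (\ref{bi}), multiply (\ref{b}) by $\eta_\varepsilon f^{2\beta-2}$, integrate by parts, and discard the nonnegative term $\varepsilon^{-1}\eta'(f/\varepsilon)f^{p+2\beta-3}|\nabla f|_A^2$.
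\end{proof}

We now turn to the Kato type inequalities. At a point of $U$, choose orthonormal bases $\{e_i\}$ of $TS^m$ and $\{E_\alpha\}$ of $TS^k$ such that
\[
du(e_i)=fa_iE_i,\qquad a_i\ge0,\qquad\sum_ia_i^2=1 .
\]
Write $u^\alpha_{ij}=\langle\nabla du(e_i,e_j),E_\alpha\rangle$ and $f_i=\langle\nabla f,e_i\rangle$. Differentiating $f^2$ and using (\ref{tr}), we get
\begin{equation}\label{k0}
f_i=\sum_ja_ju^j_{ij},\qquad\sum_ju^i_{jj}=-(p-2)a_if_i,\qquad\sum_ju^\alpha_{jj}=0\quad(\alpha>m).
\end{equation}

\begin{lemma}\label{ka1}
Let $p\ge2$ and $\kappa=\min\{\frac{p-1}{m-1},1\}$. Then on $U$,
\begin{equation}\label{k1}
|\nabla du|^2+(p-2)|\nabla f|^2\ge(1+\kappa)|\nabla f|_A^2 .
\end{equation}
\end{lemma}

\begin{proof}
We group the entries of the Hessian as \cite{MM} does for $m=2$. Namely, $|\nabla du|^2\ge\sum_iS_i$, where
\[
S_i=(u^i_{ii})^2+2\sum_{j\ne i}(u^j_{ij})^2+\sum_{j\ne i}(u^i_{jj})^2 .
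\]
Fix $i$. For $j\neq i$, completing squares gives
\begin{align*}
(u^i_{ii})^2&\ge2a_if_iu^i_{ii}-a_i^2f_i^2,\\
2(u^j_{ij})^2&\ge2(1+\kappa)a_jf_iu^j_{ij}-\tfrac12(1+\kappa)^2a_j^2f_i^2,\\
(u^i_{jj})^2&\ge-2\kappa a_if_iu^i_{jj}-\kappa^2a_i^2f_i^2 .
\end{align*}
When these are added, the terms on the right which contain the Hessian sum, by (\ref{k0}), to
\[
2f_i\Big((1+\kappa)\sum_ja_ju^j_{ij}-\kappa a_i\sum_ju^i_{jj}\Big)=2\left(1+\kappa+\kappa(p-2)a_i^2\right)f_i^2 .
\]
Hence $S_i+(p-2)f_i^2\ge l(a_i^2)f_i^2$, where $l$ is the affine function
\[
l(\lambda)=p+2\kappa+\left(2\kappa(p-2)-1-(m-1)\kappa^2\right)\lambda-\tfrac12(1+\kappa)^2(1-\lambda).
\]
Since $\kappa\le1$, we have $l(0)\ge p-1+\kappa\ge1+\kappa$. Since $(m-1)\kappa\le p-1$, we have
\[
l(1)=(p-1)(1+2\kappa)-(m-1)\kappa^2\ge(1+\kappa)(p-1).
\]
Therefore $l(\lambda)\ge(1+\kappa)(1+(p-2)\lambda)$ on $[0,1]$. As $|\nabla f|_A^2=\sum_i(1+(p-2)a_i^2)f_i^2$, summing over $i$ proves (\ref{k1}).
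\end{proof}

For $m=2$ and $k=3$, the cross product of $TS^3$ defines a smooth section
\begin{equation}\label{V}
V=f^{-1}\,du(e_1)\times du(e_2)
\end{equation}
of $u^*TS^3$ over $U$, where $e_1,e_2$ is any oriented orthonormal basis.

\begin{lemma}\label{ka2}
Let $m=2$, $k=3$ and $\frac87\le p<3$. Then on $U$,
\begin{equation}\label{k2}
|\nabla du|^2+(p-2)|\nabla f|^2\ge2|\nabla V|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We may take $e_1,e_2$ oriented and $E_3=E_1\times E_2$. Write $a=a_1$ and $b=a_2$. Differentiating (\ref{V}), and using (\ref{k0}) and $a^2+b^2=1$, we find
\[
\nabla_{e_i}V=-bu^3_{1i}E_1-au^3_{2i}E_2+\left(b^3u^1_{1i}+a^3u^2_{2i}\right)E_3 .
\]
The matrix $(u^3_{ij})$ is symmetric and trace free, so its two rows have the same length. Thus it contributes exactly $\sum_{i,j}(u^3_{ij})^2$ to each side of (\ref{k2}). The other terms fall into two groups, which are exchanged by $1\leftrightarrow2$. It is therefore enough to show that
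\[
D:=(u^1_{11})^2+2(u^2_{12})^2+(u^1_{22})^2+(p-2)f_1^2-2\left(b^3u^1_{11}+a^3u^2_{12}\right)^2\ge0 .
\]
Put $q=p-1$, $\theta=a^2-b^2$ and $z=bu^1_{11}-au^2_{12}$. By (\ref{k0}),
\[
u^1_{11}=af_1+bz,\qquad u^2_{12}=bf_1-az,\qquad u^1_{22}=-qaf_1-bz,
\]
and so $b^3u^1_{11}+a^3u^2_{12}=abf_1-\theta z$. Substitution gives
\[
D=\left(q+q^2a^2-b^2\theta\right)f_1^2+2(q-1+2\theta)f_1(abz)+8(abz)^2 .
\]
The determinant of this quadratic form in $(f_1,abz)$ is
\[
8\left(q+q^2a^2-b^2\theta\right)-(q-1+2\theta)^2=a^2(7q-1)(q+1)+b^2\left(14q-q^2-1\right).
\]
It is nonnegative for $\frac17\le q\le2$, and hence $D\ge0$.
\end{proof}

\section{The Proofs of Theorems \ref{T1} and \ref{T2}}

We first combine (\ref{WP}) with Lemmas \ref{Bo} and \ref{ka1} to get a Liouville type property.

\begin{lemma}\label{m1}
Let $2\le p<n\le k$ and $h\le m\frac{k-p}k$. Then every regular link $u:S^m\to S^k$ is constant.
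\end{lemma}

\begin{proof}
Since $k>m$ and $k>p$, we have $\frac{(m-p)_+}m<\frac{k-p}k$. So we can choose $\beta$ with
\begin{equation}\label{beta}
1-\kappa=\frac{(m-p)_+}{m-1}<\beta<\frac m{m-1}\cdot\frac{k-p}k .
\end{equation}
Put
\[
I=\int_Uf^{p+2\beta-4}|\nabla f|_A^2,\qquad X=\int f^{p+2\beta-2}(f^2-m).
\]
In (\ref{bi}) we use Lemma \ref{ka1} and $2\beta-1+\kappa\ge\beta$ on the left, and $|u^*g|^2\ge f^4/m$ on the right. Letting $\varepsilon\to0$, we obtain
\begin{equation}\label{v1}
\beta I\le\frac{m-1}mX .
\end{equation}
In particular, $I$ is finite and $X\ge0$.

Next take $\varphi=(f^\beta-\varepsilon)_+$ in (\ref{WP}), and let $\varepsilon\to0$. By the assumption on $h$ and by (\ref{v1}),
\[
\frac{k-p}kX\le\beta^2I\le\beta\,\frac{m-1}mX .
\]
In view of (\ref{beta}), this forces $X=I=0$.

Suppose that $U$ is not empty. Since $I=0$, the continuous function $f$ is a positive constant on each component of $U$. Hence each component is closed, and $U=S^m$. Now $X=0$ gives $f^2=m$, and (\ref{pl}) becomes $\Delta u=-mu$. The $k+1$ components of $u$ are then linear functions on $\R^{m+1}$. As $k>m$, there is a constant unit vector $e$ with $u\cdot e\equiv0$. Taking $V=e$ in (\ref{st}), we get $h\ge m$, a contradiction.
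\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The function $i\mapsto(i-p)^2/(i-1)$ is increasing for $i>p$. So by (\ref{d}), Lemma \ref{m1} applies in each dimension $i$ with $p<i\le d$. By the induction described in section 2, all minimizing tangent maps from $\R^i$ to $S^k$ with $i\le d$ are constant. The conclusion is Theorem \ref{HL} with $\ell=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume $p<3$. If $p<2$, we must first consider a regular link $u:S^1\to S^3$. By (\ref{pl}), the bivector $f^{p-2}u\wedge u'$ is constant. If $u$ is not constant, it therefore runs along a great circle with constant speed $f\ge1$. A constant vector normal to this circle violates (\ref{st}), since $h<\frac14$.

Now let $u:S^2\to S^3$ be a regular link, so that $h<1$. Put $J=|du(e_1)\times du(e_2)|$. Then $f^4-|u^*g|^2=2J^2$ and $|V|=J/f\le f/2$. Since $|\nabla du|\ge|\nabla f|$, we may use monotone convergence in (\ref{bi}) with $\beta=1$. This gives
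\begin{equation}\label{v2}
\int_Uf^{p-2}\left(|\nabla du|^2+(p-2)|\nabla f|^2\right)\le\int_Uf^{p-2}\left(2J^2-f^2\right),
\end{equation}
and shows that $f^{p-2}|\nabla f|^2$ is integrable on $U$.

The field $W=\eta_\varepsilon V$ is orthogonal to the image of $du$. Hence $dW=\nabla W$, and $\langle du,dW\rangle=-\langle\tr\nabla du,W\rangle=0$ by (\ref{tr}). Moreover,
\[
|\nabla W|\le|\nabla V|+C\,\mathbf 1_{\{\varepsilon\le f\le2\varepsilon\}}|\nabla f| .
\]
Insert $W$ in (\ref{st}) and let $\varepsilon\to0$. Using Lemma \ref{ka2} and (\ref{v2}), we obtain
\[
\int_Uf^{p-2}\left(J^2-\frac h4f^2\right)\le\int_Uf^{p-2}|\nabla V|^2\le\int_Uf^{p-2}\left(J^2-\frac12f^2\right).
\]
Thus $(2-h)\int f^p\le0$, and $u$ is constant. Theorem \ref{HL} finishes the proof.
\end{proof}

\section{Singular minimizers}

\subsection{A criterion for minimality}

The minimality of the equator map under (\ref{eq}) follows from convexity and Hardy's inequality (cf. \cite{H1}). Below this threshold, the energy is lowered by pushing the map in a constant direction normal to its image. We show that a map with almost the same energy density, whose image is spread over all directions, stays minimizing in a larger range.

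For a Lipschitz map $u:S^m\to S^k$ with $f=|du|$ bounded away from zero, let $\mu$ be the probability measure on $S^m$ with density proportional to $f^{p-2}$, and let $\|\cdot\|$ be the norm of $L^2(\mu)$. The weak form of (\ref{pl}) is
\begin{equation}\label{weak}
\int\langle du,d\phi\rangle\,d\mu=\int f^2\,u\cdot\phi\,d\mu\qquad\text{for all }\phi\in W^{1,2}(S^m,\R^{k+1}).
\end{equation}

\begin{proposition}\label{crit}
For every $L\ge1$ there is $\delta\in(0,\frac12)$ with the following property. Let $n=m+1\ge64$, let $p$ satisfy (\ref{range}), and let $u:S^m\to S^k$ be a weakly $p$-harmonic map such that
\begin{itemize}
\item[(a)] $u$ is $L$-Lipschitz, and $\frac n2\le f^2\le(1+\delta)n$ almost everywhere;
\item[(b)] $n\|\varphi-\int\varphi\,d\mu\|^2\le L\|\nabla\varphi\|^2$ for all $\varphi\in W^{1,2}(S^m)$;
\item[(c)] $\mu\{\sqrt n\,|u\cdot e|\ge1/L\}\ge1/L$ for every unit vector $e\in\R^{k+1}$.
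\end{itemize}
Then $\bar u(x)=u(x/|x|)$ is a minimizing $p$-harmonic map from $B^n$ to $S^k$.
\end{proposition}

\begin{proof}
We fix the constants
\[
c_1=\frac{\tanh(1/L)}{L^2},\quad\nu=\frac{c_1}{40L^5},\quad R_0=\frac{c_1}{10},\quad\gamma=\nu R_0,\quad c_0=\gamma R_0^2,\quad\delta=\frac{c_0}8 .
\]
Then $\gamma\le\frac1{10}$ and $\delta\le\frac\gamma2$. Put $s=(n-p)/\sqrt n\in[2-\delta,2]$. Since $n\ge64$, we have $p\ge\frac{3n}4$ and $p-2\ge\frac n2$.

Let $v\in W^{1,p}(B^n,S^k)$ have trace $u$. Use the coordinates $x=e^{-t/\sqrt n}\theta$, with $t>0$ and $\theta\in S^m$, and let $d$ denote differentiation in $\theta$. Put
\[
w=v-u,\qquad R(t)=\sqrt n\,\|w(t,\cdot)\|,\qquad D=n|\partial_tw|^2+|dw|^2+2\langle du,dw\rangle .
\]
As $p\ge2$, the map $w$ is in $W^{1,2}$ on each $(0,T)\times S^m$. Hence $R$ is absolutely continuous on each $[0,T]$, with $R(0)=0$ and $|R'|\le\sqrt n\|\partial_tw\|$. Since $|x|^2|\nabla v|^2=f^2+D$, the difference $E_p(v)-E_p(\bar u)$ is a positive multiple of $\int_0^\infty P(t)e^{-st}dt$, where
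\[
P(t)=\int\Theta(D)\,d\mu,\qquad\Theta(D)=\frac2pf^{2-p}\left((f^2+D)^{p/2}-f^p\right).
\]
We claim that for almost every $t$,
\begin{align}
P&\ge-4,\label{P1}\\
P&\ge(R')^2-(1+\delta)R^2,\label{P2}\\
P&\ge(1-\gamma)(R')^2-(1-2\gamma)R^2\qquad\text{if }R\le R_0.\label{P3}
\end{align}
The first bound follows from $\Theta\ge-2f^2/p$.

Step 1: We prove (\ref{P2}). Given $|\zeta|\le\frac12$, let $D_0=f^2\big((1+\zeta)^{2/(p-2)}-1\big)$. Then $\Theta'(D_0)=1+\zeta$, and $|D_0|\le\frac{4f^2}{p-2}|\zeta|\le16|\zeta|$. The function $\Theta$ is convex, with $\Theta(0)=0$ and $\Theta'(0)=1$. So $\Theta(D_0)\ge D_0$, and
\[
\Theta(D)\ge\Theta(D_0)+(1+\zeta)(D-D_0)\ge(1+\zeta)D-16\zeta^2 .
\]
Now fix $t$, and let $\zeta$ be a Lipschitz function on $S^m$ with $|\zeta|\le\frac12$. We use (\ref{weak}) with $\phi=(1+\zeta)w$, together with $2u\cdot w=-|w|^2$. This gives
\begin{equation}\label{P4}
\begin{split}
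P\ge{}&\int(1+\zeta)\left(n|\partial_tw|^2+|dw|^2-f^2|w|^2\right)d\mu\\
&-2\int w\cdot du(\nabla\zeta)\,d\mu-16\|\zeta\|^2 .
\end{split}
\end{equation}
The choice $\zeta=0$ yields (\ref{P2}).

Step 2: We prove (\ref{P3}). Write $w=n^{-1/2}R_1e+w_0$, where $R_1\ge0$, $e$ is a constant unit vector, and $\int w_0\,d\mu=0$. With $Y=\|dw\|$, assumption (b) gives
\begin{equation}\label{P5}
R^2=R_1^2+n\|w_0\|^2,\qquad n\|w_0\|^2\le LY^2 .
\end{equation}
In (\ref{P4}) we choose
\[
\zeta=-\nu R_1\tanh(\sqrt n\,u\cdot e).
\]
Since $R_1\le R\le R_0$, we have $|\zeta|\le\nu R_1\le\gamma$. By (\ref{weak}) with $\phi=\zeta e$, and then by (a) and (c),
\[
-\frac{2R_1}{\sqrt n}\int e\cdot du(\nabla\zeta)\,d\mu=\frac{2\nu R_1^2}{\sqrt n}\int f^2\,(u\cdot e)\tanh(\sqrt n\,u\cdot e)\,d\mu\ge c_1\nu R_1^2 .
\]
By (a), $|du(\nabla\zeta)|\le\nu R_1\sqrt nL^2$. Hence (\ref{P5}) implies
\[
2\left|\int w_0\cdot du(\nabla\zeta)\,d\mu\right|\le2\nu R_1L^{5/2}Y\le\frac14Y^2+4\nu^2L^5R_1^2 .
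\]
Also $16\|\zeta\|^2\le16\nu^2R_1^2$. Since $20\nu L^5=c_1/2$ and $c_1\nu/2=5\gamma$, we arrive at
\[
P\ge(1-\gamma)(R')^2+\frac12Y^2+5\gamma R_1^2-(1+\gamma)(1+\delta)R^2 .
\]
As $5\gamma\le\frac1{2L}$, (\ref{P5}) shows that $\frac12Y^2+5\gamma R_1^2\ge5\gamma R^2$. Finally $(1+\gamma)(1+\delta)\le1+3\gamma$, and (\ref{P3}) follows.

Step 3: Consider the Lipschitz function
\[
\Gamma(R)=\begin{cases}(1+\gamma)R^2&\text{if }0\le R\le R_0,\\ R^2+c_0&\text{if }R_0\le R\le2,\\ 4+c_0&\text{if }R\ge2.\end{cases}
\]
We check that for almost every $t$,
\begin{equation}\label{cal}
P\ge\frac d{dt}\Gamma(R)-s\,\Gamma(R).
\end{equation}
Where $R\ge2$, this follows from (\ref{P1}) and $s\ge1$. Where $R_0\le R\le2$, (\ref{P2}) gives $P\ge2RR'-(2+\delta)R^2$, and $(2+\delta)R^2\le(2-\delta)(R^2+c_0)$ because $2\delta R^2\le c_0$. Where $R\le R_0$, (\ref{P3}) gives
\[
P\ge2(1+\gamma)RR'-\left(\frac{(1+\gamma)^2}{1-\gamma}+1-2\gamma\right)R^2,
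\]
and the bracket equals $2+\gamma+\frac{4\gamma^2}{1-\gamma}\le(2-\delta)(1+\gamma)$. The corners of $\Gamma$ cause no trouble, since $R'=(\Gamma\circ R)'=0$ almost everywhere on each level set of $R$.

Multiplying (\ref{cal}) by $e^{-st}$ and integrating, we get
\[
\int_0^TP(t)e^{-st}dt\ge e^{-sT}\Gamma(R(T))\ge0
\]
for every $T>0$. Hence $E_p(v)\ge E_p(\bar u)$.
\end{proof}

\subsection{A $p$-harmonic join}

We use the join construction of R.T. Smith \cite{S}, whose $p$-harmonic version was studied by A. Fardoun \cite{F}. What we need in addition are estimates which are uniform in the dimension.

Fix $N\ge0$. Let $j=3$ if $N$ is odd, and $j=4$ if $N$ is even. There is a smooth map $\Psi:S^{j-1}\to S^{j+N}$ with linearly independent components such that
\[
\Delta\Psi=-\Lambda\Psi,\qquad|d\Psi|^2=\Lambda,
\]
for a constant $\Lambda\ge j-1$. Indeed, a multiple of an orthonormal basis of the spherical harmonics of degree $(j+N)/2$ gives such a map from $S^2$ to $S^{j+N}$. If $j=4$, we compose it with the Hopf fibration $S^3\to S^2$. For $N=0$, $\Psi$ is the Hopf fibration followed by the Veronese map.

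From now on we assume $\sqrt n\le n-p\le2\sqrt n$. The letters $c$ and $C$ denote positive constants depending only on $N$, and $n$ is large in terms of $N$.

Put $a=m-j$. Outside two great spheres, of codimensions $j$ and $a+1$, the points of $S^m\subset\R^{a+1}\times\R^j$ can be written as
\[
x=(\omega\sech t,\ \xi\tanh t),\qquad\omega\in S^a,\quad\xi\in S^{j-1},\quad t>0,
\]
and the metric is $\sech^2t\,(dt^2+g_{S^a}+\sinh^2t\,g_{S^{j-1}})$. For a function $y(t)\ge0$, define
\begin{equation}\label{join}
u(x)=\left(\omega\sech y(t),\ \Psi(\xi)\tanh y(t)\right)\in S^{n+N}.
\end{equation}
Then
\begin{equation}\label{pull}
u^*g=\sech^2y\left((y')^2dt^2+g_{S^a}+\sinh^2y\,\Psi^*g\right),
\end{equation}
and therefore
\begin{equation}\label{G}
f^2=\frac{\cosh^2t}{\cosh^2y}\,G,\qquad G=(y')^2+a+\Lambda\frac{\sinh^2y}{\sinh^2t}.
\end{equation}
Up to a constant factor, the $p$-energy of $u$ is $\int G^{p/2}W\,dt$, where
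\[
W=\sech^py\,\cosh^{p-m}t\,\sinh^{j-1}t .
\]
Both $\omega$ and $\Psi$ are eigenmaps, and $f$ depends only on $t$. So the left side of (\ref{pl}) is a function of $t$ times $\partial u/\partial y$. Hence (\ref{pl}) holds on $\{0<t<\infty\}$ exactly when $y$ solves the Euler--Lagrange equation
\begin{equation}\label{ode}
\left(G^{\frac{p-2}2}Wy'\right)'=G^{\frac{p-2}2}W\left(\frac\Lambda{\sinh^2t}-a-(y')^2\right)\tanh y .
\end{equation}
The following result is proved in the Appendix.

\begin{proposition}\label{ex}
Fix $K\ge1$ with $\frac12K^2\ge\Lambda+9K$, and put $\tau=K/\sqrt p$. For large $n$, the equation (\ref{ode}) has a smooth solution on $(0,\infty)$ such that
\begin{equation}\label{y0}
(t-2\tau)_+\le y(t)\le t\quad\text{for }t>0,
\end{equation}
\begin{equation}\label{y1}
|y'|\le C\quad\text{on }(0,4\tau],\qquad\tfrac12\le y'\le2\quad\text{on }[4\tau,\infty).
\end{equation}
\end{proposition}

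\subsection{The Proof of Theorem \ref{T3}}

Let $u$ be the map (\ref{join}), with $y$ given by Proposition \ref{ex}, and let $\sigma$ be the uniform probability measure on $S^m$. We need two lemmas.

\begin{lemma}\label{j1}
The map $u$ extends to a $C$-Lipschitz, weakly $p$-harmonic map from $S^m$ to $S^{n+N}$, and $n-5\le f^2\le n+C\sqrt n$.
\end{lemma}

\begin{proof}
By (\ref{y0}), we have $1\le\cosh t/\cosh y\le e^{2\tau}$ and $\sinh y\le\sinh t$. Thus (\ref{pull}) and (\ref{y1}) bound the operator norm of $du$ by $C$, and (\ref{G}) gives
\begin{equation}\label{G2}
a\le G\le a+C,\qquad a\le f^2\le e^{4\tau}(a+C).
\end{equation}
The two omitted spheres have codimension at least two. Hence $u$ extends across them with the same Lipschitz bound. They can also be removed by cut-off functions whose gradients tend to zero in $L^1$. Since $f$ is bounded, (\ref{pl}) holds weakly on all of $S^m$.
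\end{proof}

\begin{lemma}\label{j2}
The map $u$ satisfies (b) and (c) of Proposition \ref{crit}, with $L$ depending only on $N$.
\end{lemma}

\begin{proof}
Let $z(t)$ be the continuous function which equals $y(t)$ for $t\ge4\tau$, is linear on $[0,4\tau]$, and vanishes at $0$. Then $\frac12\le z'\le2$ and $\max\{\frac t2,t-2\tau\}\le z\le t$. In particular,
\[
1\le\frac{\cosh t}{\cosh z}\le e^{2\tau},\qquad\frac12e^{-2\tau}\le\frac{\sinh z}{\sinh t}\le1 .
\]
Hence $\Phi(x)=(\omega\sech z,\ \xi\tanh z)$ is a homeomorphism of $S^m$, and $\Phi$ and $\Phi^{-1}$ are $C$-Lipschitz. The Jacobian of $\Phi$ is
\[
J_\Phi=\left(\frac{\cosh t}{\cosh z}\right)^mz'\left(\frac{\sinh z}{\sinh t}\right)^{j-1},
\]
so that
\[
\frac{f^{p-2}}{a^{\frac{p-2}2}J_\Phi}=\left(\frac Ga\right)^{\frac{p-2}2}\left(\frac{\cosh z}{\cosh y}\right)^{p-2}\left(\frac{\cosh z}{\cosh t}\right)^{n-p+1}\frac1{z'}\left(\frac{\sinh t}{\sinh z}\right)^{j-1}.
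\]
Each factor on the right lies between $c$ and $C$. For the first, this follows from (\ref{G2}). The second equals $1$ unless $y,z\le4\tau$, and $\cosh^p(4\tau)\le e^{8K^2}$. For the third, we use $\tau(n-p+1)\le C$. Both $\mu$ and $\sigma$ are probability measures, and therefore
\begin{equation}\label{meas}
c\,\sigma\le\Phi_*\mu\le C\sigma .
\end{equation}

The first nonzero eigenvalue of $S^m$ is $m$. For $\psi=\varphi\circ\Phi^{-1}$ we thus obtain
\[
\inf_{\lambda\in\R}\|\varphi-\lambda\|^2\le C\inf_{\lambda\in\R}\int(\psi-\lambda)^2d\sigma\le\frac Cm\int|\nabla\psi|^2d\sigma\le\frac Cn\|\nabla\varphi\|^2,
\]
which is (b).

To prove (c), write a point of $S^m$ as $x=(\sqrt{1-\rho^2}\,\omega,\rho\xi)$. Under $\sigma$ the variables $\rho$, $\omega$, $\xi$ are independent, and $\omega$, $\xi$ are uniformly distributed. If $\rho\ge4\tau$, then $\Phi^{-1}(x)$ lies in $\{t\ge4\tau\}$, where $y=z$. So for a unit vector $e=(e',e'')$,
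\begin{equation}\label{ue}
u(\Phi^{-1}(x))\cdot e=\sqrt{1-\rho^2}\;\omega\cdot e'+\rho\,\Psi(\xi)\cdot e'' .
\end{equation}
Each of the three independent events
\[
4\tau\le\rho\le\tfrac12,\qquad\sqrt n\,|\omega\cdot e'|\ge|e'|,\qquad|\Psi(\xi)\cdot e''|\ge c|e''|
\]
has probability at least $c$. For the first two, recall that a fixed number of coordinates on a sphere, multiplied by the square root of its dimension, converge in law to independent standard Gaussians; moreover $4\tau\sqrt n\le5K$. For the third, note that $|\Psi|=1$, and that the mean of $(\Psi\cdot e'')^2$ is at least $c|e''|^2$ because the components of $\Psi$ are linearly independent.

The intersection of these events is invariant under $\omega\mapsto-\omega$. On at least half of it, the two terms in (\ref{ue}) therefore have a nonnegative product. There the absolute value of (\ref{ue}) is at least $c(|e'|+|e''|)/\sqrt n\ge c/\sqrt n$. Together with (\ref{meas}), this gives (c).
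\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemmas \ref{j1} and \ref{j2}, there is $L=L(N)$ such that, for all large $n$ and all $p$ with $\sqrt n\le n-p\le2\sqrt n$, the map $u$ is $L$-Lipschitz and satisfies (b) and (c). Let $\delta$ be the constant given by Proposition \ref{crit} for this $L$. After increasing $n_0$, Lemma \ref{j1} also gives $\frac n2\le f^2\le(1+\delta)n$. Hence $\bar u$ is minimizing whenever (\ref{range}) holds. It is locally Lipschitz away from the origin, and so it is regular there by \cite{HL}. It is discontinuous at the origin, since $u$ is not constant.
\end{proof}

\section{Appendix}

Here we prove Proposition \ref{ex}. Put $v=y'$, $r=\tanh y/\tanh t$ and $b=n-p-j$. From the definitions of $G$ and $W$,
\[
\frac{G'}2=vy''+\Lambda\frac{\sinh y\cosh y}{\sinh^2t}(v-r),\qquad
\frac{W'}W=-pv\tanh y-b\tanh t+\frac{(j-1)\tanh t}{\sinh^2t}.
\]
Since $a=p-1+b$, the equation (\ref{ode}) becomes
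\begin{equation}\label{ode2}
\left(1+\frac{p-2}Gv^2\right)y''=H(t,y,v)\tanh t,
\end{equation}
where
\begin{equation}\label{H}
\begin{split}
H={}&(p-1)(v^2-1)r+b(v-r)+\frac{\Lambda r-(j-1)v}{\sinh^2t}\\
&-\frac{(p-2)\Lambda}G\,\frac{\cosh^2y}{\sinh^2t}\,rv(v-r).
\end{split}
\end{equation}
We work in the region $0\le y\le t$, where $0\le r\le1$. For large $n$, the number $\tau$ is small, $0\le b\le3\sqrt p$, and $p-2\le a\le G$.

\subsection{The existence of the profile}

We use Nagumo's method of lower and upper solutions in the following form (see \cite[Chapters I and II]{DH}). On a compact interval let $y_-\le y_+$, and let $F(t,y,v)$ be continuous with $|F|\le M(1+v^2)$ for $y_-\le y\le y_+$. Suppose that $y_+$ is $C^2$ with $y_+''\le F(t,y_+,y_+')$. Suppose also that $y_-$ is continuous and piecewise $C^2$, that $y_-''\ge F(t,y_-,y_-')$, and that $y_-'$ has only upward jumps. Then $y''=F(t,y,y')$ has a solution between $y_-$ and $y_+$, and all such solutions satisfy a common bound on $|y'|$.

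For fixed $n$ and $p$, the equation (\ref{ode2}) has this form on each compact subinterval of $(0,\infty)$. The function $y_+=t$ is an upper solution, since it gives $H=(\Lambda-j+1)/\sinh^2t\ge0$.

Put $\epsilon=\tau\tanh\tau$, and define
\[
y_-(t)=\begin{cases}0&\text{if }0<t\le\tau,\\ t-\tau-\epsilon(\coth\tau-\coth t)&\text{if }t\ge\tau.\end{cases}
\]
On $(0,\tau)$ this is a solution. For $t\ge\tau$, write $y=y_-$. Then
\[
v=1-\frac\epsilon{\sinh^2t}\in(0,1),\qquad y''>0,\qquad\tau\le t-y\le2\tau .
\]
In particular $y_-\ge0$, and $y_-'$ jumps upward at $\tau$. It remains to show that $H\le0$ for $t\geq\tau$. The identity
\[
(1-r)\sinh^2t=\sinh(t-y)\,\frac{\cosh t}{\cosh y}\,\tanh t
\]
shows that, for small $\tau$,
\[
\epsilon\le(1-r)\sinh^2t\le3\tau\tanh t .
\]
The lower bound says that $r\le v$, so the last term of (\ref{H}) is nonpositive. The upper bound, with $v-r\le v(1-r)$, $b\tau\le3K$ and $\tanh t\le r+2\tau$, gives
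\[
b(v-r)\sinh^2t\le9Kv(r+2\tau)\le9Kr+18K\tau v .
\]
Finally, $(1-v^2)\sinh^2t\ge\epsilon$. Altogether,
\[
H\sinh^2t\le\left(\Lambda+9K-(p-1)\epsilon\right)r+\left(18K\tau-(j-1)\right)v .
\]
For large $n$ we have $(p-1)\epsilon\ge\frac12K^2$ and $18K\tau\le1$, so both brackets are nonpositive. Thus $y_-$ is a lower solution.

We obtain solutions between $y_-$ and $y_+$ on the intervals $[1/i,i]$, $i\ge2$. By the derivative bound and the equation, they are bounded in $C^2$ on each compact subinterval of $(0,\infty)$. A subsequence converges to a solution $y$ on $(0,\infty)$. It is smooth, and it satisfies (\ref{y0}).

\subsection{Derivative estimates}

First let $t\ge4\tau$. Then $y\ge t/2$, so $r\ge\frac12$. Also
\[
\frac1{\sinh^2t}\le\frac p{16K^2},\qquad\frac{\cosh^2y}{\sinh^2t}\le1+\frac p{16K^2}.
\]
Suppose that $v=2$ or $v=\frac12$. The first term of (\ref{H}) then has absolute value at least $\frac38(p-1)$. Since $j-1\le\Lambda\le\frac12K^2$, the absolute values of the other terms add up to at most
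\[
6\sqrt p+4\Lambda+\frac{7\Lambda p}{16K^2}\le6\sqrt p+4\Lambda+\frac7{32}p .
\]
So for large $n$, we have $y''>0$ wherever $y'=2$, and $y''<0$ wherever $y'=\frac12$. If $y'>2$ at some point of $[4\tau,\infty)$, then $y'\ge2$ from that point on, which contradicts $y\le t$. If $y'<\frac12$ at some point, then $y'\le\frac12$ from that point on, which contradicts $y\ge t-2\tau$. This proves the second part of (\ref{y1}).

Next let $t\le8\tau$. Then $pt^2\le64K^2$, and (\ref{H}) gives $|H|\le C(1+v^2)/t^2$. As long as $v^2\le a$, we have $G\le2a+\Lambda\le3(p-2)$, so the coefficient of $y''$ in (\ref{ode2}) is at least $\frac13(1+v^2)$. Thus there is $C_1=C_1(N)$ such that
\begin{equation}\label{y2}
|y''(t)|\le\frac{C_1}t\qquad\text{whenever }t\le8\tau\text{ and }y'(t)^2\le a .
\end{equation}
Given $t_0\le4\tau$, the mean value theorem and (\ref{y0}) provide $t_1\in(t_0,2t_0)$ with $|y'(t_1)|\le2$. Let $n$ be so large that $a>(2+C_1)^2$. Integrating (\ref{y2}) backwards from $t_1$, we see by continuity that $|y'|\le2+C_1\log2$ on $[t_0,t_1]$. This gives the first part of (\ref{y1}), and Proposition \ref{ex} is proved. \qed

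\begin{thebibliography}{99}

\bibitem{CCW} S.C. Chang, J.T. Chen and S.W. Wei, \textit{Liouville properties for $p$-harmonic maps with finite $q$-energy}, Trans. Amer. Math. Soc. \textbf{368} (2016), 787--825.

\bibitem{CG} J.M. Coron and R. Gulliver, \textit{Minimizing $p$-harmonic maps into spheres}, J. Reine Angew. Math. \textbf{401} (1989), 82--100.

\bibitem{DH} C. De Coster and P. Habets, \textit{Two-Point Boundary Value Problems: Lower and Upper Solutions}, Elsevier, Amsterdam, 2006.

\bibitem{ES} J. Eells and J.H. Sampson, \textit{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. \textbf{86} (1964), 109--160.

\bibitem{F} A. Fardoun, \textit{On equivariant $p$-harmonic maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{15} (1998), 25--72.

\bibitem{G} A. Gastel, \textit{Regularity issues for Cosserat continua and $p$-harmonic maps}, SIAM J. Math. Anal. \textbf{51} (2019), 4287--4310.

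\bibitem{GMM} A. Gastel, K. Mazowiecka and M. Mi\'skiewicz, \textit{Vectorial Kato inequality for $p$-harmonic maps with optimal constant}, arXiv:2503.05038.

\bibitem{HL} R. Hardt and F.H. Lin, \textit{Mappings minimizing the $L^p$ norm of the gradient}, Comm. Pure Appl. Math. \textbf{40} (1987), 555--588.

\bibitem{H1} M.C. Hong, \textit{On the J\"ager--Kaul theorem concerning harmonic maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{17} (2000), 35--46.

\bibitem{H2} M.C. Hong, \textit{On the minimality of the $p$-harmonic map $x/|x|:B^n\to S^{n-1}$}, Calc. Var. Partial Differential Equations \textbf{13} (2001), 459--468.

\bibitem{JK} W. J\"ager and H. Kaul, \textit{Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak solutions of elliptic systems}, J. Reine Angew. Math. \textbf{343} (1983), 146--161.

\bibitem{KN} B. Kotschwar and L. Ni, \textit{Local gradient estimates of $p$-harmonic functions, $1/H$-flow, and an entropy formula}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 1--36.

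\bibitem{Li} X. Li, \textit{Optimal regularity of stable harmonic maps to spheres}, arXiv:2608.20272.

\bibitem{LW} F.H. Lin and C.Y. Wang, \textit{Stable stationary harmonic maps to spheres}, Acta Math. Sin. (Engl. Ser.) \textbf{22} (2006), 319--330.

\bibitem{MM} K. Mazowiecka and M. Mi\'skiewicz, \textit{Regularity of minimizing $p$-harmonic maps into spheres and sharp Kato inequality}, arXiv:2302.06738.

\bibitem{MMT} K. Mazowiecka, M. Mi\'skiewicz and P. Tokarczuk, \textit{Regularity of minimizing $p$-harmonic maps from $B^3$ to $\mathbb S^3$}, arXiv:2609.27516.

\bibitem{N} N. Nakauchi, \textit{Regularity of minimizing $p$-harmonic maps into the sphere}, Nonlinear Anal. \textbf{47} (2001), 1051--1057.

\bibitem{O} T. Okayasu, \textit{Regularity of minimizing harmonic maps into $S^4$, $S^5$ and symmetric spaces}, Math. Ann. \textbf{298} (1994), 193--205.

\bibitem{SU} R. Schoen and K. Uhlenbeck, \textit{Regularity of minimizing harmonic maps into the sphere}, Invent. Math. \textbf{78} (1984), 89--100.

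\bibitem{S} R.T. Smith, \textit{Harmonic mappings of spheres}, Amer. J. Math. \textbf{97} (1975), 364--385.

\bibitem{U} K. Uhlenbeck, \textit{Regularity for a class of non-linear elliptic systems}, Acta Math. \textbf{138} (1977), 219--240.

\bibitem{XY} Y.L. Xin and Y.H. Yang, \textit{Regularity of $p$-harmonic maps into certain manifolds with positive sectional curvature}, J. Reine Angew. Math. \textbf{466} (1995), 1--17.

\end{thebibliography}

\end{document}
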